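# Stratified Hamilton–Jacobi–Bellman Equations: A Quantitative Comparison Result and Its Optimal Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Barles and Chasseigne proved that a stratified subsolution of a discontinuous Bellman Equation lies below any supersolution of the same equation. For finite horizon problems, we strengthen this result in two ways. First, the supersolution may solve an equation whose discontinuities have been displaced or smeared over a distance $\delta$, and comparison then holds up to an explicit error. For piecewise Lipschitz data on a locally flattenable stratification, this error is $O(\delta^{1/(d+1)})$, where $d$ is the number of different dimensions of the discontinuities. The exponent is optimal for every $d$. Second, the subsolution may be lower semicontinuous in the sense of Barron and Jensen, without coercivity and with time-dependent data and strata. We deduce an error estimate for a numerical scheme whose grid ignores the stratification.*

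## Introduction

**Stratified solutions.** When the data of a deterministic control problem jump across submanifolds, Ishii's notion of viscosity solution no longer singles out the value function. Bressan and Hong [4] restored uniqueness by imposing a subsolution inequality on each stratum. Barles and Chasseigne [1, 2] developed this idea into a general theory. Its central result [2, §19.4] compares upper semicontinuous (u.s.c.) stratified subsolutions with lower semicontinuous (l.s.c.) supersolutions, under tangential continuity and normal controllability. A related comparison result is due to Jerhaoui and Zidani [15].

**Two limitations.** In these results, the two functions must see exactly the same discontinuities. This is not the case when the interfaces are known only approximately, when the data are regularized, or when the problem is discretized. Such perturbations are not small in the uniform norm, and the half-relaxed limits method gives no rate. The question of estimates is raised in [2, §23.5].

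Moreover, u.s.c. subsolutions cannot characterize value functions with l.s.c. final costs. The Barron–Jensen version given in [2, §22.4] needs a time-independent stratification, and a Hamiltonian which is coercive and time-independent near $t=0$. Removing such restrictions is listed there as an open problem.

**What we prove.** Let $v$ be a supersolution of the equation in which the controller may use, at each point, all the dynamics and costs available within distance $\delta$. Let $u$ be a stratified subsolution of the original equation, either u.s.c. or l.s.c. We bound $u-v$ explicitly in terms of $\delta$. In the piecewise Lipschitz case the bound reads
$$u\le v+C\,\delta^{\frac1{d+1}} .$$
Thus the exponent is $1$ without discontinuities, $1/2$ for a smooth interface and $1/3$ for a cross. For each $d$, an example in $\mathbb R^{d+1}$ shows that the exponent cannot be improved. A second example shows that no general rate survives if cusps are allowed.

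**Earlier works.** The case $d=0$ is Filippov's theorem [9]. Donchev and Farkhi [8] obtained the exponent $1/2$ for one-sided Lipschitz inclusions, a class which does not contain the present ones. Error estimates on one-dimensional junctions are due to Guerand and Koumaiha [12] and Morfe [16]. On stratified domains, Cacace and Camilli [5] and Jerhaoui and Zidani [15] proved the convergence of schemes. We are not aware of an estimate for general stratifications.

The l.s.c. theory goes back to Barron and Jensen [3] and Frankowska [10]. It was extended to multi-domain problems by Ghilli, Rao and Zidani [11], and to stratified state constraints by Hermosilla, Wolenski and Zidani [13].

We borrow three ideas:

- tangential regularization, from [1, 2];
- inf-convolutions and backward trajectories, from [3, 10];
- the averaging of velocities between two visits to a stratum, from [4] and [2, §4.3].

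The new ingredients are an averaging argument on $d+1$ scales and the examples which show its optimality.

**Overview of the content.** Section 1 states the results and Section 2 gathers control tools. Section 3 treats $\delta=0$, and Section 4 proves the estimates. The examples are in Section 5 and the numerical application is in Section 6.

## 1. The framework and the main results

### 1.1 Basic assumptions

We write $X=(x,t)\in\mathbb R^{N+1}$. The set-valued map called $\mathbf{BCL}$ in [2] is denoted here by $\mathbf K$. Its elements $e=(b,c,l)$ consist of a velocity, a discount factor and a running cost.

**(H)** — *The set-valued map.* The map $\mathbf K$ is u.s.c. on $\mathbb R^{N+1}$, with nonempty compact convex values. Its elements satisfy $|b|,|c|,|l|\le\Lambda$ and $b=(b^x,-1)$.

We are given a tangentially flattenable stratification $\mathbb R^{N+1}=\mathbf M^0\cup\dots\cup\mathbf M^{N+1}$ in the sense of [2, §2.3]. We use the following properties.

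- $\mathbf M^k$ is a $k$-dimensional $C^{1,1}$-submanifold, and its closure is contained in $\mathbf M^0\cup\dots\cup\mathbf M^k$.
- Each point of $\mathbf M^k$ is the center of a $C^{1,1}$ *chart* onto a product of balls, with coordinates $(y,z)\in\mathbb R^k\times\mathbb R^{N+1-k}$. In this chart, $\mathbf M^k=\{z=0\}$ and every $\mathbf M^j$ is a union of *leaves* $\{z=\text{constant}\}$.

In a chart, velocities are written $b=(b_y,b_z)$. The next two assumptions are required in each chart.

**(TC)** — *Tangential continuity.* If $X,X'$ lie on the same leaf and $e\in\mathbf K(X)$, there is $e'\in\mathbf K(X')$ with
$$|b-b'|\le C|X-X'|,\qquad |c-c'|+|l-l'|\le C\omega(|X-X'|).$$

**(NC)** — *Normal controllability.* For some $\nu>0$ and all $X$ in the chart, the set $\{b_z: e\in\mathbf K(X)\}$ contains the closed ball of center $0$ and radius $\nu$.

Each argument below involves finitely many charts. We therefore use the same modulus $\omega$ in all of them, and we take it continuous, concave and such that $\omega(s)\ge s$.

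Assumptions (H), (TC) and (NC) are in force throughout the paper. They form the "good framework" of [2] for finite horizon problems, assumed to hold across $t=0$. The following additional assumption is used only where it is mentioned.

**(PL)** — *Piecewise Lipschitz case.* The stratification is locally flattenable: the charts can be chosen so that the connected components of the $\mathbf M^j$ in a chart, called *cells*, are finitely many open subsets of affine subspaces. Moreover, $\mathbf K$ is Lipschitz continuous on each cell for the Hausdorff distance.

Under (PL), we may take $\omega(s)=s$ in (TC).

Finally, the *depth* $d$ of the stratification is the number of integers $k\le N$ such that $\mathbf M^k\ne\emptyset$.

### 1.2 Sub and supersolutions

For $X\in\mathbf M^k$, let $\mathbf K^k(X)$ be the set of those $e\in\mathbf K(X)$ for which $b\in T_X\mathbf M^k$. The *enlargement* of $\mathbf K$ is, for $0\le\delta\le1$,
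$$\mathbf K_\delta(X):=\operatorname{co}\bigcup_{|X'-X|\le\delta}\mathbf K(X')+\delta\,\mathbb B ,$$
where $\mathbb B$ is the closed unit ball of the subspace $\{(b,c,l):b^t=0\}$. It satisfies (H) with $\Lambda+1$ in place of $\Lambda$. We set
$$\mathbb F(X,r,p):=\max_{e\in\mathbf K(X)}\{-b\cdot p+cr-l\},$$
and we define $\mathbb F^k$ and $\mathbb F_\delta$ in the same way from $\mathbf K^k$ and $\mathbf K_\delta$. The l.s.c. envelope of $\mathbb F$ is $\mathbb F_*$.

**Definition 1.1 — Sub and supersolutions.** Let $u,v$ be bounded functions on $\mathbb R^N\times[0,T)$. The inequalities below are required for $0<t<T$ and for all $\varphi\in C^1$.

1. $v$ is a *supersolution* of $\mathbb F_\delta=0$ if it is l.s.c. and $\mathbb F_\delta(X,v,D\varphi)\ge0$ at local minimum points of $v-\varphi$.
2. $u$ is a *u.s.c. stratified subsolution* if it is u.s.c. and satisfies two conditions:
   - $\mathbb F_*(X,u,D\varphi)\le0$ at local maximum points of $u-\varphi$;
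   - for each $k$, $\mathbb F^k(X,u,D\varphi)\le0$ at local maximum points of $u-\varphi$ on $\mathbf M^k$.
3. $u$ is an *l.s.c. stratified subsolution* if it is l.s.c., satisfies the same two inequalities at local minimum points, and
$$u(x,0)=\liminf_{(x',t)\to(x,0),\ t>0}u(x',t)\qquad\text{for all }x. \tag{1.1}$$

The last two notions are, respectively, the strong stratified subsolutions and the initially regular Barron–Jensen subsolutions of [2].

A supersolution for any Hamiltonian lying below $\mathbb F_\delta$ is a supersolution of $\mathbb F_\delta=0$. This covers mollified data and interfaces displaced by at most $\delta$. The perturbed problem need not be stratified.

### 1.3 The results

Fix $R>0$ and let
$$\mathcal C:=\{|x|\le R+(\Lambda+1)T+1,\ -1\le t\le T+1\}.$$
For $X\in\mathbf M^k$, let $P_X$ be the orthogonal projection onto $(T_X\mathbf M^k)^\perp$. The following notion measures the scale on which the problem can be frozen.

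**Definition 1.2 — Admissible radius.** A function $\mathfrak r$ on $(0,1]^2$, with $0<\mathfrak r(\varepsilon,\rho)\le\min(\varepsilon,\rho)$, is an *admissible radius* if the following holds. Let $Y\in\mathbf M^k\cap\mathcal C$ be at distance at least $\rho$ from $\mathbf M^0\cup\dots\cup\mathbf M^{k-1}$, and let $|X-Y|<\mathfrak r(\varepsilon,\rho)$. Then
$$\mathbf K(X)\subset\mathbf K(Y)+\varepsilon\mathbb B, \tag{1.2}$$
and, if also $X\in\mathbf M^k$,
$$\mathbf K(Y)\subset\mathbf K(X)+\varepsilon\mathbb B,\qquad\|P_X-P_Y\|\le\varepsilon,\qquad|P_Y(X-Y)|\le\varepsilon|X-Y|. \tag{1.3}$$

An admissible radius always exists, by Lemma 2.3. Given $0<\varepsilon\le1/8$, we set $r_{d+1}=1$ and define successively
$$R_j:=\mathfrak r(\varepsilon,r_{j+1}/2)\quad(d\ge j\ge0),\qquad r_j:=\varepsilon R_j\quad(d\ge j\ge1). \tag{1.4}$$
We also set $r_0:=0$ and $\delta(\varepsilon):=R_0/4$.

**Theorem 1.3 — Quantitative comparison result.** *Let $u$ be a u.s.c. or l.s.c. stratified subsolution, and let $v$ be a supersolution of $\mathbb F_\delta=0$, with $u(\cdot,0)\le v(\cdot,0)$.*

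*(i) If $\delta=0$, then $u\le v$ in $\mathbb R^N\times[0,T)$.*

*Now let $0<\varepsilon\le1/8$, $\delta\le\delta(\varepsilon)$, $|x|\le R$ and $0\le t<T$.*

*(ii) Suppose that $u(\cdot,0)\le g\le v(\cdot,0)$, where $g$ is bounded and has a multiple of $\omega$ as a modulus of continuity. Then*
$$u(x,t)\le v(x,t)+C\,\omega(\varepsilon).$$

*(iii) If $\omega(s)=s$, then, with no further condition on the initial data,*
$$\inf_{|x'-x|\le C\varepsilon}u(x',t)\le v(x,t)+C(1+\|v\|_\infty)\,\varepsilon .$$

*(iv) Under (PL), assertions (ii) and (iii) hold for every $\delta\in(0,1]$, with $\omega(s)=s$ and*
$$\varepsilon=\delta^{\frac1{d+1}} .$$

*The constants depend on the problem, on $R$ and $T$, and in (ii) on $g$. They do not depend on $u,v,\delta,\varepsilon$.*

For u.s.c. subsolutions, (i) is the result of [2, §19.4]. For l.s.c. subsolutions, it removes the restrictions of [2, §22.4].

Let $U$ and $U_\delta$ be the value functions of $\mathbf K$ and $\mathbf K_\delta$ with final cost $g$. We will see that $u=U$ and $v=U_\delta$ are admissible in Theorem 1.3.

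**Theorem 1.4 — Optimality.** *Let $\theta$ be any positive function with $\theta(\delta)\to0$ as $\delta\to0$.*

*(i) For each $d\ge1$, there is a problem of depth $d$ satisfying (PL), with $N=d+1$, such that*
$$U(0,1)-U_\delta(0,1)\ge\theta(\delta)\,\delta^{\frac1{d+1}}\qquad\text{along a sequence }\delta\to0 .$$

*(ii) There is a problem of depth $2$, with $N=3$ and $\mathbf K$ constant on each stratum, such that $U(0,1)-U_\delta(0,1)\ge\theta(\delta)$ for all small $\delta$.*

*In both cases the stratification is time-independent, the system is fully controllable, and $g$ is bounded and Lipschitz continuous.*

## 2. Control tools

A *trajectory* $\gamma$ consists of a Lipschitz curve $X(\cdot)$ on $[0,\tau]$ and measurable functions $c,l$ such that $(\dot X,c,l)\in\mathbf K(X)$ a.e. Its discount and cost are
$$D(s)=\int_0^sc,\qquad L(s)=\int_0^sl\,e^{-D},$$
and their final values are denoted by $D_\gamma$ and $L_\gamma$. A *$\delta$-trajectory* is a trajectory of $\mathbf K_\delta$. The value function is
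$$U(x,t):=\inf\big\{L_\gamma+e^{-D_\gamma}g(x_0):\ x_0\in\mathbb R^N,\ \gamma\text{ joins }(x,t)\text{ to }(x_0,0)\big\}.$$

We use two known facts.

**(F1)** Consider a differential inclusion whose right-hand side is bounded, has nonempty compact convex values, and is u.s.c. in the state and measurable in time. It has local solutions, forward and backward [7, §5]. Using coordinates, this also applies on $\mathbf M^k$ when all the velocities are tangent to $\mathbf M^k$.

**(F2)** Assume only (H), and let $g$ be bounded and l.s.c. Then the infimum defining $U$ is attained, and $U$ is an l.s.c. supersolution. Every supersolution $v$ with $v(\cdot,0)\ge g$ satisfies $v\ge U$ [2, §§3.2–3.4]. In particular, this applies to $\mathbf K_\delta$ and $U_\delta$.

### 2.1 Matching normal velocities

**Lemma 2.1.** *Let $X,X'$ lie on the same leaf of a chart, let $h=|X-X'|$, and let $e\in\mathbf K(X)$. There are $\mu\in[1,1+Ch]$ and $e'\in\mu\mathbf K(X')$ such that*
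$$b'_z=b_z,\qquad|b'_y-b_y|\le Ch,\qquad|c'-c|+|l'-l|\le C\omega(h).$$

*Proof —* Let $e^1\in\mathbf K(X')$ be given by (TC), and put $\zeta=b_z-b^1_z$. If $\zeta=0$, take $e'=e^1$. Otherwise, (NC) provides $e^2\in\mathbf K(X')$ with $b^2_z=\nu\zeta/|\zeta|$. Take $e'=e^1+\nu^{-1}|\zeta|e^2$ and $\mu=1+\nu^{-1}|\zeta|$. **Q.E.D.**

Whether $b$ is tangent to $\mathbf M^j$ at $(y,z)$ depends only on $z$ and $b_z$. Hence $e\in\mathbf K^j(X)$ implies $e'/\mu\in\mathbf K^j(X')$. Using charts centered on $\mathbf M^j$ and (H), we recover the continuity of $\mathbb F^j$ on $\mathbf M^j$, proved in [2, §4.4].

Since the leaves are contained in the strata, (NC) also shows that $\{P_Xb:e\in\mathbf K(X)\}$ contains a ball of $(T_X\mathbf M^j)^\perp$ centered at $0$. Its radius is bounded below on compact sets. Mixing $e$ with an element whose normal velocity points in the opposite direction, we obtain, uniformly on compact sets,
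$$\operatorname{dist}\big(e,\mathbf K^j(X)\big)\le C|P_Xb|\qquad\text{for }X\in\mathbf M^j,\ e\in\mathbf K(X). \tag{2.1}$$

### 2.2 Moving an endpoint

**Lemma 2.2.** *Let $\gamma$ be a trajectory contained in a given compact set, and let $X'$ be at distance $\eta\le\eta_0$ from its initial point. There is a trajectory starting at $X'$ whose final point is within $C\eta$ of that of $\gamma$, and whose discount and cost are within $C\omega(\eta)$ of $D_\gamma$ and $L_\gamma$.*

*The same holds with initial and final points exchanged. The constants $C$ and $\eta_0>0$ do not depend on $\gamma$.*

*Proof —* The duration of $\gamma$ is bounded because $b^t=-1$. We can thus cut $\gamma$ into a bounded number of arcs, each lying in one of finitely many charts, at a fixed distance from its boundary. It is enough to treat one arc $(y(s),z(s))$, with elements $e(s)$.

**(a)** Write $X'=(y',z')$. If $z'\ne z(0)$, we restrict $\mathbf K$ to the elements with $b_z=\nu(z(0)-z')/|z(0)-z'|$. By (NC) and (F1), we reach in time $O(\eta)$ a point $(\tilde y_0,z(0))$ with $|\tilde y_0-y(0)|\le C\eta$.

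**(b)** Let $G(s,\tilde y)$ be the set of pairs $(e',\mu)$ which satisfy the conclusions of Lemma 2.1 for $X=(y(s),z(s))$, $e=e(s)$ and $X'=(\tilde y,z(s))$. This map satisfies the assumptions of (F1). We can therefore solve
$$\dot{\tilde y}=b'_y,\qquad(e',\mu)\in G(s,\tilde y),\qquad\tilde y(0)=\tilde y_0 .$$
Gronwall's Lemma gives $|\tilde y-y|\le C\eta$, and hence $|c'-c|+|l'-l|\le C\omega(\eta)$. Since $b'_z=\dot z$, the curve $(\tilde y,z)$ is a trajectory once it is parametrized by $\int\mu\,ds$. Its discount is $\int c'\,ds$ and its cost is $\int l'e^{-\int c'}ds$, which gives the result.

For the second statement, solve the same inclusions backward. **Q.E.D.**

A trajectory can be shortened or extended by $O(\eta)$ so that it ends on $\{t=0\}$. Lemma 2.2 therefore shows that, for $g$ as in Theorem 1.3-(ii),
$$|U(X)-U(X')|\le C\omega(|X-X'|)\qquad\text{on compact subsets of }\{t\ge0\}. \tag{2.2}$$

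### 2.3 Admissible radii

**Lemma 2.3.** *An admissible radius exists. Under (PL), one can take $\mathfrak r(\varepsilon,\rho)=\kappa\min(\varepsilon,\rho)$ for some $\kappa>0$.*

*Proof —* **(a)** For fixed $\rho$, the points $Y$ of Definition 1.2 form a compact subset of the $C^1$-submanifold $\mathbf M^k$. The map $\mathbf K$ is u.s.c., and it is continuous on $\mathbf M^k$ by (TC). Hence (1.2) and (1.3) hold uniformly in $Y$ when $|X-Y|$ is small.

**(b)** Assume (PL) and work in a chart centered at $0$. Choose a ball $B$ centered at $0$, so small that the affine hull of every cell meeting $B$ contains $0$. Choose finitely many linear forms such that each of these hulls is an intersection of their kernels. Prescribing the sign ($-$, $0$ or $+$) of every form divides the space into finitely many convex cones, which we call *faces*.

For each face $\Phi$, the set $\Phi\cap B$ lies in a single cell. Indeed, let $A$ be a cell of least dimension which meets it. Then $\Phi$ is contained in the affine hull of $A$, so $A\cap\Phi\cap B$ is open in $\Phi\cap B$. It is also closed there, because $\overline A\setminus A$ is covered by cells of smaller dimension. We conclude by connectedness.

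**(c)** Let $Y\in\mathbf M^k\cap\frac12B$ be as in Definition 1.2, let $|X-Y|\le\kappa\rho$, and let $\Phi_X,\Phi_Y$ be the faces containing $X,Y$. By Hoffman's error bound [14], two closed polyhedral cones $Q,Q'$ satisfy $\operatorname{dist}(\cdot,Q\cap Q')\le C\operatorname{dist}(\cdot,Q')$ on $Q$. We thus find
$$Y'\in\overline{\Phi_X}\cap\overline{\Phi_Y},\qquad|Y'-Y|\le C|X-Y|.$$
For small $\kappa$, the point $Y'$ lies in $B$ and in no stratum of dimension less than $k$. It therefore belongs to the cell of $Y$.

We now use successively the Lipschitz continuity of $\mathbf K$ on $\Phi_X\cap B$, its upper semicontinuity at $Y'$, and its Lipschitz continuity on the cell of $Y$:
$$\mathbf K(X)\subset\mathbf K(Y')+C|X-Y'|\,\mathbb B\subset\mathbf K(Y)+C|X-Y|\,\mathbb B .$$

If $X\in\mathbf M^k$, its cell has the point $Y'\in\mathbf M^k$ in its closure, so it is the cell of $Y$. Since the chart is $C^{1,1}$, (1.3) then holds with $C|X-Y|$ in place of $\varepsilon$. We conclude by covering $\mathcal C$ with finitely many such neighborhoods. **Q.E.D.**

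With this radius, (1.4) gives $r_d=\kappa\varepsilon^2$ and $r_j=\frac\kappa2\varepsilon\,r_{j+1}$ for $1\le j<d$. Hence, under (PL),
$$\delta(\varepsilon)=c_0\,\varepsilon^{d+1}\qquad\text{for some }c_0>0. \tag{2.3}$$

## 3. The sub-dynamic programming principle for semicontinuous subsolutions

### 3.1 Tangential regularization

In a chart, let $u$ be a bounded l.s.c. function which satisfies the inequalities of an l.s.c. stratified subsolution in an open set $\mathcal O$. For $\lambda>0$, put
$$u_\lambda(y,z):=\min_{y'}\Big\{u(y',z)+\frac{|y-y'|^2}\lambda\Big\},$$
where $y'$ ranges over a fixed closed ball. Let $m(X)$ be the largest value of $|y-y'|$ among the minimizers at $X=(y,z)$.

**Lemma 3.1.** *Let $\mathcal V$ be an open set on which every minimizer $y'$ is interior to this ball and satisfies $(y',z)\in\mathcal O$. Then $u_\lambda$ is locally Lipschitz continuous in $\mathcal V$, with constant $C(1+\sup_{\mathcal V}m/\lambda)$. Moreover, along every trajectory in $\mathcal V$,*
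$$\frac d{ds}u_\lambda(X)\ge c\,u_\lambda(X)-l-C\Big(\frac{m(X)^2}\lambda+\omega(m(X))\Big)\qquad\text{a.e.} \tag{3.1}$$
*The same holds for a u.s.c. stratified subsolution and its sup-convolution in $y$.*

*Proof —* We treat the l.s.c. case. The other one is identical, with maxima in place of minima.

**(a)** Suppose that $u_\lambda-\varphi$ has a local minimum at $X=(y,z)$, either in the whole space or on $\mathbf M^j$. Let $p=D\varphi(X)$, let $y'$ be a minimizer, and put $X'=(y',z)$. Since the strata are unions of leaves, $u-\varphi(\cdot+X-X')$ has a local minimum of the same kind at $X'$, and $p_y=2(y-y')/\lambda$.

**(b)** For a minimum in the whole space, the $\mathbb F_*$-inequality and (NC) give $|p_z|\le C(1+|p_y|)$. All the subgradients of the l.s.c. function $u_\lambda$ are thus bounded by $C(1+\sup m/\lambda)$, which proves the Lipschitz estimate. As $u_\lambda$ is continuous, limits of minimizers are minimizers. Hence $m$ is u.s.c.

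**(c)** For a minimum on $\mathbf M^j$, take $e\in\mathbf K^j(X)$ and the element $e'$ of Lemma 2.1. We have
$$-b'\cdot p+c'u(X')-l'\le0,\qquad|(b-b')\cdot p|\le Cm^2/\lambda,\qquad|u_\lambda(X)-u(X')|\le m^2/\lambda .$$
Therefore
$$\mathbb F^j(X,u_\lambda(X),p)\le C\big(m(X)^2/\lambda+\omega(m(X))\big). \tag{3.2}$$
In particular, (3.2) holds at the differentiability points of $u_\lambda|_{\mathbf M^j}$. Its left-hand side is continuous, and convex in $p$, while its right-hand side is u.s.c. So (3.2) holds for every $p$ in Clarke's generalized gradient of $u_\lambda|_{\mathbf M^j}$, which is the convex hull of the limits of gradients [6, Theorem 2.5.1].

**(d)** Consider a trajectory. For a.e. $s$, both $X(\cdot)$ and $u_\lambda\circ X$ are differentiable at $s$, and $s$ is a non-isolated point of one of the sets $\{s':X(s')\in\mathbf M^j\}$. Take difference quotients within this set. We find that $\dot X(s)$ is tangent to $\mathbf M^j$, and that $(u_\lambda\circ X)'(s)\ge p\cdot\dot X(s)$ for some $p$ in the generalized gradient. Now (3.2) gives (3.1). **Q.E.D.**

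### 3.2 The case $\delta=0$

**Proposition 3.2.** *Let $u$ be a u.s.c. or l.s.c. stratified subsolution. For every trajectory $\gamma$ in $\mathbb R^N\times[0,T)$ joining $X_1$ to $X_0$,*
$$u(X_1)\le L_\gamma+e^{-D_\gamma}u(X_0). \tag{3.3}$$

*Proof —* **(a)** Suppose first that $\gamma$ stays in $\{t>0\}$. Inequality (3.3) is stable under concatenation, so we may assume that $\gamma$ lies in a chart contained in $\{0<t<T\}$.

The function $m^2/\lambda$ is bounded by the oscillation of $u$, so Lemma 3.1 applies for small $\lambda$. By semicontinuity of $u$, we have $m^2/\lambda\to0$ and $u_\lambda\to u$ pointwise as $\lambda\to0$. Multiply (3.1) by $e^{-D}$ and integrate. Dominated convergence gives (3.3).

**(b)** Now let $X_0\in\{t=0\}$ and $X_1\ne X_0$. If $u$ is u.s.c., we stop $\gamma$ just before its end and pass to the limit.

If $u$ is l.s.c., (1.1) provides points $X_0^n\to X_0$ in $\{t>0\}$ with $u(X_0^n)\to u(X_0)$. By Lemma 2.2, there are trajectories $\gamma_n$ which end at $X_0^n$ and start at points $X_1^n\to X_1$, with $(D_{\gamma_n},L_{\gamma_n})\to(D_\gamma,L_\gamma)$. For large $n$ they lie in $\{0<t<T\}$. We apply (a) to $\gamma_n$ and use the lower semicontinuity of $u$ at $X_1$. **Q.E.D.**

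*Proof of Theorem 1.3-(i) —* Let $U$ be the value function with final cost $v(\cdot,0)$. Proposition 3.2 gives $u\le U$, and (F2) gives $U\le v$. **Q.E.D.**

**Corollary 3.3 — Lower semicontinuous final costs.** *If $g$ is bounded and l.s.c., then $U$ is the only function equal to $g$ at $t=0$ which is both a supersolution of $\mathbb F=0$ and an l.s.c. stratified subsolution.*

*Proof —* By (F2) and Theorem 1.3-(i), only the subsolution property of $U$ remains to be checked.

Suppose that $U-\varphi$ has a local minimum on $\mathbf M^k$ at $\bar X$, with value $0$, and that $\mathbb F^k(\bar X,\varphi,D\varphi)>\eta>0$. Near $\bar X$, the sets
$$\{e\in\mathbf K^k(X):-b\cdot D\varphi(X)+c\varphi(X)-l\ge\eta\}$$
are nonempty and satisfy the assumptions of (F1). We obtain a short trajectory $\gamma$ in $\mathbf M^k$, from some point $X_1$ to $\bar X$, along which $L+e^{-D}\varphi$ decreases strictly. Hence
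$$\varphi(X_1)>L_\gamma+e^{-D_\gamma}U(\bar X)\ge U(X_1),$$
which contradicts the minimum property.

The $\mathbb F_*$-inequality follows in the same way, with $\mathbf K$ in place of $\mathbf K^k$. Finally, along any trajectory ending at $(x,0)$ we have $\limsup U\le g(x)$. Since $U$ is l.s.c., this gives (1.1). **Q.E.D.**

## 4. The quantitative comparison result

In this section, $0<\varepsilon\le1/8$ and $\delta\le\delta(\varepsilon)$. We fix a $\delta$-trajectory $\gamma$ joining $(x,t)$ to $(x_0,0)$, where $|x|\le R$ and $0\le t\le T$.

We regard $Z=(X,D,L)$ as the state of the system
$$\dot X=b,\qquad\dot D=c,\qquad\dot L=le^{-D},$$
which may start from any value of $(D,L)$. All the values of $(D,L)$ used in Lemma 4.1 lie in a fixed bounded rectangle $\mathcal B$. The state of $\gamma$ is denoted by $Z(s)=(X(s),D(s),L(s))$.

### 4.1 Averaging on $d+1$ scales

**Lemma 4.1.** *Let $\mathcal V$ be the $2\varepsilon$-neighborhood of an arc $X([s_1,s_2])$ of $\gamma$. Let $w$ be locally Lipschitz continuous on $\mathcal V\times\mathcal B$ with constant $A$, and nondecreasing along the trajectories of $\mathbf K$ in this set. Then*
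$$w(Z(s_1))\le w(Z(s_2))+CA\varepsilon .$$

*Proof —* We may assume that $A=1$. Let $N+1=k_0>k_1>\dots>k_d$ be the dimensions which occur, and put
$$\Sigma_j:=\mathbf M^{k_j}\cup\dots\cup\mathbf M^{k_d},\qquad\Sigma_{d+1}:=\emptyset .$$
For $I=[\sigma,\sigma']\subset[s_1,s_2]$, let $E(I):=w(Z(\sigma))-w(Z(\sigma'))$. This quantity is additive in $I$. We prove by induction on $j=0,\dots,d$ the property

$\mathbf P(j)$: *if $\operatorname{dist}(X(s),\Sigma_{j+1})\ge r_{j+1}$ for all $s\in I$, then $E(I)\le C(r_j+\varepsilon|I|)$.*

The hypothesis of $\mathbf P(d)$ always holds, so $\mathbf P(d)$ gives the lemma. Notice that (1.4) implies $4\delta\le R_j\le\varepsilon$ and $r_j\le r_{j+1}/2$.

**Step 1:** *Averaging between two visits.* Let $I=[\sigma,\sigma']$ satisfy the hypothesis of $\mathbf P(j)$, with
$$0<\tau:=|I|\le\frac{R_j}{8(\Lambda+1)} .$$
Suppose that $X(\sigma)$ and $X(\sigma')$ are within $r_j$ of $M:=\mathbf M^{k_j}$. We claim that
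$$E(I)\le C(r_j+\varepsilon\tau). \tag{4.1}$$

Let $Y,Y'$ be points of $\overline M$ nearest to $X(\sigma),X(\sigma')$. They are at distance at least $r_{j+1}/2$ from $\Sigma_{j+1}$, so they belong to $M$. Thus (1.2) and (1.3) hold in $B(Y,R_j)$. This ball contains $Y'$ and the closed $\delta$-neighborhood of $X(I)$.

By (1.2), every element used by $\gamma$ on $I$ is within $2\varepsilon$ of the convex set $\mathbf K(Y)$. The same is true of their mean $\bar e=(\bar b,\bar c,\bar l)$. Moreover $\tau\bar b=X(\sigma')-X(\sigma)$, so (1.3) yields
$$\tau|P_Y\bar b|\le2r_j+\varepsilon|Y'-Y|\le C(r_j+\varepsilon\tau).$$

Put $\eta:=\varepsilon+r_j/\tau$. By (1.3), for each $X'\in M\cap B(Y,R_j)$ there is $e\in\mathbf K(X')$ with $|e-\bar e|\le3\varepsilon$ and $|P_{X'}b|\le C\eta$. By (2.1), the sets
$$\{e\in\mathbf K^{k_j}(X'):|e-\bar e|\le C\eta\}$$
are therefore nonempty.

The set $M\cap B(Y,R_j)$ is relatively closed in this ball, and $\Lambda\tau<R_j$. Hence (F1) provides a trajectory $\tilde Z$ of duration $\tau$ which uses only these elements and starts from $(Y,D(\sigma),L(\sigma))$. It stays in $B(Y,R_j)\subset\mathcal V$. Since $\tau\le\varepsilon$,
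$$|\tilde Z(0)-Z(\sigma)|\le r_j,\qquad|\tilde Z(\tau)-Z(\sigma')|\le r_j+C\tau(\eta+\tau)\le C(r_j+\varepsilon\tau).$$
As $w(\tilde Z(0))\le w(\tilde Z(\tau))$, the Lipschitz continuity of $w$ gives (4.1).

**Step 2:** *The case $j=0$.* Here $X(I)\subset\mathbf M^{N+1}$ and $r_0=0$. We cut $I$ into short intervals and add the inequalities (4.1). This proves $\mathbf P(0)$.

**Step 3:** *The induction.* Let $j\ge1$, and let $I$ satisfy the hypothesis of $\mathbf P(j)$. Cut $I$ into at most $1+C|I|/R_j$ intervals $J$ of length at most $R_j/(8(\Lambda+1))$.

If $X(J)$ stays at distance more than $r_j$ from $\mathbf M^{k_j}$, then $\mathbf P(j-1)$ applies to $J$. Otherwise, consider the first and last times in $J$ at which this distance is at most $r_j$. Step 1 applies between these two times. Before the first and after the last, the distance to $\Sigma_j$ is at least $r_j$, so $\mathbf P(j-1)$ applies.

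In all cases $E(J)\le C(r_j+\varepsilon|J|)$. Summing over $J$ and using $r_j=\varepsilon R_j$, we obtain
$$E(I)\le Cr_j\Big(1+\frac{|I|}{R_j}\Big)+C\varepsilon|I|\le C(r_j+\varepsilon|I|).$$
**Q.E.D.**

### 4.2 Continuous initial data

*Proof of Theorem 1.3-(ii) —* Proposition 3.2 and (F2) give $u\le U$ and $U_\delta\le v$. It is therefore enough to prove that
$$U(x,t)\le L_\gamma+e^{-D_\gamma}g(x_0)+C\omega(\varepsilon). \tag{4.2}$$
Increasing $C$ if necessary, we may assume that $\varepsilon$ is small.

Extend $U$ by $g$ for $t<0$, which preserves (2.2). In a chart, let $U_\lambda$ be the regularization of §3.1 with $\lambda=\varepsilon^2/\omega(\varepsilon)$. By (2.2) and the concavity of $\omega$,
$$\frac{m^2}\lambda\le C\omega(m)\le C\omega(\varepsilon)\Big(1+\frac m\varepsilon\Big).$$
Hence $m\le C\varepsilon$ and $|U_\lambda-U|\le C\omega(\varepsilon)$.

By Corollary 3.3, Lemma 3.1 applies to $U$ away from the boundary of the chart, in a region $\{t>C_1\varepsilon\}$. There, for a large constant $C_2$, the function
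$$w(X,D,L):=L+e^{-D}U_\lambda(X)-C_2\,\omega(\varepsilon)\,t$$
is nondecreasing along the trajectories of $\mathbf K$. It is locally Lipschitz continuous with constant $C\omega(\varepsilon)/\varepsilon$.

Cut the part of $\gamma$ where $t\ge(C_1+3)\varepsilon$ into a bounded number of arcs, each lying well inside a chart. By Lemma 4.1, the quantity $L+e^{-D}U(X)$ decreases by at most $C\omega(\varepsilon)$ over each arc. By (2.2), the same is true over the remaining part of $\gamma$, whose duration is $O(\varepsilon)$. Adding these inequalities gives (4.2). **Q.E.D.**

### 4.3 Discontinuous initial data

**Proposition 4.2 — A Filippov theorem on stratified domains.** *Assume that $\omega(s)=s$. There is a trajectory $\gamma'$ of $\mathbf K$, joining a point $(x',t)$ to $(x_0,0)$, such that*
$$|x'-x|+|D_{\gamma'}-D_\gamma|+|L_{\gamma'}-L_\gamma|\le C\varepsilon .$$

*Proof —* Again we may assume that $\varepsilon$ is small. Let $Z^*$ be the final state of $\gamma$. Let $w(Z)$ be the distance from $Z^*$ to the set of states which can be reached from $Z$ by trajectories of $\mathbf K$, of any duration. Then $w(Z^*)=0$, and $w$ is nondecreasing along these trajectories.

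For $Z$ in a bounded set, only bounded durations matter in the definition of $w$, because $b^t=-1$. By Lemma 2.2, $w$ is thus Lipschitz continuous on bounded sets, uniformly with respect to $\gamma$.

Lemma 4.1 gives $w(Z(0))\le C\varepsilon$. In other words, some trajectory of $\mathbf K$ starting at $(x,t)$ has its final state within $C\varepsilon$ of $Z^*$. By Lemma 2.2, we can make it end exactly at $(x_0,0)$. We then shorten or extend it at its beginning, by a duration $O(\varepsilon)$, so that it starts at time $t$. **Q.E.D.**

*Proof of Theorem 1.3-(iii) and (iv) —* By (F2), we can choose $\gamma$ so that $v(x,t)\ge L_\gamma+e^{-D_\gamma}v(x_0,0)$. Applying Proposition 3.2 to $\gamma'$ gives
$$u(x',t)\le L_{\gamma'}+e^{-D_{\gamma'}}v(x_0,0)\le v(x,t)+C(1+\|v\|_\infty)\varepsilon,$$
which is (iii).

For small $\delta$, assertion (iv) follows from (2.3). For $\delta$ bounded away from $0$, it follows by increasing $C$, since all the discounts and costs involved are bounded. **Q.E.D.**

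## 5. Optimality

### 5.1 An example of depth $d$

The idea is the following. A $\delta$-trajectory can step off one stratum by $\delta$ and return through another, gaining $\delta$ at no cost. By repeating this, it accumulates a quantity which plays the role of $\delta$ for the next level of the stratification. A slow oscillation in time provides one last level.

*Proof of Theorem 1.4-(i) —*

**(a)** *The problem.* Let $n=d-1$. Write $x=(\xi,x_0,\dots,x_n)\in\mathbb R^{n+2}$, with basis vectors $\mathbf e_\xi,\mathbf e_0,\dots,\mathbf e_n$. Define
$$S_j:=\{x_0=0,\ \xi=x_j\}\quad(0\le j\le n),$$
$$f_0:=\mathbf e_0,\qquad f_j:=\mathbf e_\xi+\mathbf e_j-\mathbf e_{j-1}\quad(1\le j\le n).$$

The functions $\xi-x_j$ are linear coordinates on $\{x_0=0\}$, and the $S_j$ are their coordinate hyperplanes. For $\emptyset\ne J\subset\{0,\dots,n\}$, let $M_J$ be the set of points which belong to $S_j$ exactly for $j\in J$. It has dimension $n+1-|J|$. The sets $M_J\times\mathbb R$ and the complement of their union thus form a flat stratification of depth $n+1=d$.

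Let $\alpha,\beta:\mathbb R\to[0,1]$ be $1$-Lipschitz functions with $\alpha\beta\equiv0$, to be chosen in (d). We take $c=0$, and we let $\mathbf K(x,t)$ be the convex hull of the following pairs $(b^x,l)$.

| Location | Pairs $(b^x,l)$ |
|---|---|
| everywhere | $(\pm\mathbf e_\xi,0)$ and $(\pm\mathbf e_j,1)$ for $0\le j\le n$ |
| on $S_j$, $j<n$ | $(f_j,0)$ |
| on $S_n$ | $(\alpha(t)f_n,0)$ |
| on $S_0$ | $(-\beta(t)\mathbf e_n,-\beta(t))$ |

Assumptions (H), (NC) and (PL) hold. Put $W(x)=x_1+\dots+x_n$, with $W=0$ if $n=0$. Let $g$ be a bounded Lipschitz function equal to $-W$ on the ball of center $0$ and radius $\Lambda+1$.

**(b)** *True trajectories gain nothing.* To each $(x,t)$ we associate a linear form $\ell$ with two properties: it coincides with $W$ on the stratum of $x$, and
$$\ell(b^x)\le l\qquad\text{for all elements of }\mathbf K(x,t). \tag{5.1}$$
Each form below is a sum of some of the $x_j$, so (5.1) holds for the first line of the table.

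- Outside the $S_j$, take $\ell=W$.
- On $M_J$ with $0\notin J$, take $\ell=x_0+W$. Then $\ell(f_j)=0$ for $j\ge1$.
- On $M_J$ with $0\in J\ne\{0,\dots,n\}$, let $i$ be the least index not in $J$, and take $\ell=x_i+\dots+x_n$. Here $x_j=0$ for $j<i$, so $\ell=W$ on $M_J$. Moreover $\ell(f_j)=0$ for $j\ne i$, and $\ell(-\beta\mathbf e_n)=-\beta$.
- At $x=0$, take $\ell=0$ if $\beta(t)=0$. Otherwise $\alpha(t)=0$, and we take $\ell=x_n$.

Along a trajectory, the velocity is tangent to the current stratum at almost every time. So (5.1) gives $\frac d{ds}W\le l$ a.e. It follows that $U(0,1)\ge0$.

**(c)** *Cost-free $\delta$-trajectories.* Let $k\ge2$ be an integer and $\delta=k^{-(n+2)}$. Suppose that $\alpha=1/k$ during a long enough time interval.

We define by induction a manoeuvre $\Pi_j$, of zero cost, which raises $x_j$ from $0$ to $k^j\delta$. It starts and ends with $\xi=0$ and $x_i=0$ for $i<j$, and it leaves $x_i$ unchanged for $i>j$.

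The manoeuvre $\Pi_0$ moves in the direction $f_0$ until $x_0=\delta$. For $j\ge1$, the manoeuvre $\Pi_j$ repeats the following sequence $k$ times.

1. Perform $\Pi_{j-1}$.
2. Move $\xi$ from $0$ to the current value of $x_j$.
3. Move in the direction $f_j$ until $x_{j-1}=0$.
4. Move $\xi$ back to $0$.

We have $0\le x_0\le\delta$ throughout. Whenever $f_j$ is used, the point is within $\delta$ of $S_j$. These manoeuvres are therefore $\delta$-trajectories.

At unit rates, the durations satisfy $T_0=\delta$ and $T_j\le k(T_{j-1}+3k^j\delta)$. Hence $T_j\le(3j+1)k^{j+1}\delta$. Using $f_n$ at the rate $1/k$ adds at most $k^{n+1}\delta=1/k$. So $\Pi_n$ lasts at most $(3n+2)/k$, and it leads from $0$ to $k^{-2}\mathbf e_n$.

If later $\beta=1/k$ during a time $1/k$, the last line of the table brings the point back to $0$, with cost $-k^{-2}$.

**(d)** *Choice of $\alpha$ and $\beta$.* Call a *block of order $k$* a $1$-Lipschitz function on an interval of length $(3n+7)/k$ with the following properties. It vanishes at both ends and is bounded by $1/k$. As $t$ decreases, it equals $1/k$ for a time $(3n+2)/k$, and later $-1/k$ for a time $1/k$.

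For $i\ge1$, fill $[2^{-i},2^{1-i}]$ with as many blocks of order $k_i$ as possible. Extend the resulting function by $0$, and let $\alpha,\beta$ be its positive and negative parts.

Waiting costs nothing. So, by (c), with $\delta_i=k_i^{-(n+2)}$ and $k_i$ large,
$$U_{\delta_i}(0,1)\le-\Big\lfloor\frac{2^{-i}k_i}{3n+7}\Big\rfloor k_i^{-2}\le-\frac{2^{-i}}{2(3n+7)}\,\delta_i^{\frac1{d+1}} .$$
It remains to choose $k_i\to\infty$ so fast that $\theta(\delta_i)\le2^{-i}/(2(3n+7))$. **Q.E.D.**

### 5.2 Cusps destroy every rate

*Proof of Theorem 1.4-(ii) —* In the previous construction, take $n=1$, $\alpha\equiv1$, $\beta\equiv0$ and $f_1=\mathbf e_1-\mathbf e_0$. Replace $S_1$ by the curve
$$\{x_0=0,\ \xi=\phi(x_1)\},$$
where $\phi$ is smooth, even and strictly increasing on $[0,\infty)$, with $\phi(0)=0$.

The resulting stratification is tangentially flattenable: near the time axis, the leaves are the lines $\{x=\text{constant}\}$. Assumptions (H), (TC) and (NC) hold, with $\omega(s)=s$. The linear forms of (b) are unchanged, so $U(0,1)\ge0$.

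A $\delta$-trajectory can move along $S_0$ at zero cost, with velocity $(f_0+f_1)/2=\mathbf e_1/2$, as long as $\phi(x_1)\le\delta$. Hence $U_\delta(0,1)\le-\phi^{-1}(\delta)$ for small $\delta$. We choose $\phi$ so flat at $0$ that $\phi^{-1}\ge\theta$ near $0$. **Q.E.D.**

## 6. An application: error estimate for a numerical scheme

Let $A=\Lambda+\sqrt N$. On the grid $h^2\mathbb Z^N\times h\mathbb N$, define $V_h(x,0)=g(x)$ and
$$V_h(x,t):=\min\big\{hl+e^{-ch}V_h(x+hb^x,t-h):\ e\in\mathbf K_{Ah}(x,t),\ x+hb^x\in h^2\mathbb Z^N\big\}.$$
The grid is not adapted to the strata, and no tangential Hamiltonian has to be computed.

**Corollary 6.1.** *Assume (PL), and let $g$ be bounded and Lipschitz continuous. For small $h$, at the grid points with $|x|\le R$ and $t<T$,*
$$U-Ch^{\frac1{d+1}}\le V_h\le U+Ch .$$

*Proof —* Take an optimal trajectory for $U$. Average its elements over each time step, and round its positions to the grid. The rounding changes the velocities by at most $\sqrt N\,h$. We obtain an admissible discrete path whose total cost differs from $U$ by $O(h)$. This gives the upper bound.

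Conversely, the piecewise linear interpolation of an admissible discrete path is a $\delta$-trajectory with $\delta=Ch$, and its total cost changes by $O(h)$. Hence $V_h\ge U_\delta-Ch$. We conclude by applying Theorem 1.3-(iv) to $u=U$ and $v=U_\delta$. **Q.E.D.**

## 7. Further discussions and open problems

**(a)** *The exponent in terms of the dimension.* Assumption (NC) forces $\mathbf M^0=\emptyset$, so $d\le N$. By Theorems 1.3 and 1.4, the best exponent valid for all problems satisfying (PL) in dimension $N\ge2$ lies between $1/(N+1)$ and $1/N$. We have determined the optimal exponent in terms of $d$, but not in terms of $N$.

**(b)** *Smoother data.* The last level of the example in §5.1 uses oscillations which are only Lipschitz continuous. We do not know the optimal exponent when the data are smooth on the closure of each cell.

**(c)** *Other control problems.* The comparison result of [2] also allows $b^t\in[-1,0]$ and a separate stratification at $t=0$. Lemma 3.1 and step (a) of Proposition 3.2 do not use $b^t=-1$. Our estimates, however, rely on a bound on the duration of the trajectories, and we have not treated these more general problems.
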